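\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Genus Expansion of Finite Free Convolutions: Root Distributions, All Orders and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
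Arizmendi, Garza-Vargas and Perales gave a topological expansion, in powers of $1/d$, for the moments of the finite free multiplicative convolution $p\boxtimes_d q$. We prove that the root distribution itself has such an expansion. For every $m\geq 1$, the terms up to order $d^{-m}$ give the integral of any test function with $2m+1$ integrable derivatives with an error $O(d^{-m-1})$. The estimate is non-asymptotic and depends on $p$ and $q$ only through a bound on their roots. The number $2m+1$ cannot be lowered.

We also expand $\log (p\boxtimes_d q)(z)$ to all orders, down to distance $O(\log d/d)$ from the bulk of the roots. Both expansions hold for $\boxplus_d$ as well.
\end{abstract}

\section{Introduction}

Voiculescu's free convolutions $\boxplus$ and $\boxtimes$ describe the spectra of sums and products of large, independently rotated matrices. Marcus, Spielman and Srivastava \cite{MSS} found that, in a fixed dimension $d$, the expected characteristic polynomials of these models are given by classical operations of Walsh and Szeg\H{o}, now called \emph{finite free convolutions}. If $p$ and $q$ are monic, with roots $a_1,\dots,a_d$ and $b_1,\dots,b_d$, these are
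\[
[p\boxplus_d q](z)=\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d(z-a_i-b_{\sigma(i)}),\qquad
[p\boxtimes_d q](z)=\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d(z-a_ib_{\sigma(i)}).
\]

Our starting point is the work of Arizmendi, Garza-Vargas and Perales \cite{AGP}. They expanded the moments and cumulants of $p\boxtimes_d q$ in powers of $1/d$, with coefficients indexed by permutations on surfaces \cite[Theorem 1.1 and Section 4]{AGP}. From this they deduced that $\boxtimes_d$ converges weakly to $\boxtimes$ \cite[Theorem 1.4]{AGP}. Their expansion treats one moment of order $n\le d$ at a time, and for general test functions it gives only the leading term. Here we show that every term is a distribution of finite order, and we determine how smooth a test function must be for the expansion to hold to a given order.
\bigskip

\noindent\textbf{Expansion of the root distribution.} Let $\cP_d(I)$ be the set of monic polynomials of degree $d$ with all roots in $I$, and let $\mu_p$ be the empirical root distribution of $p$. When the genus expansion is written in terms of the moments of $p$ and $q$, it takes the form
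\begin{equation}\label{eq:moments}
\int x^n\,d\mu_{p\boxtimes_d q}=\sum_{k\geq0}d^{-k}\,\Lambda_k(\mu_p,\mu_q)(x^n),\qquad n\le d.
\end{equation}
Here $\Lambda_k(\mu,\nu)$ is an explicit linear functional on polynomials that does not involve $d$ (see Definition \ref{def:Lambda}), and $\Lambda_0(\mu,\nu)=\mu\boxtimes\nu$. Let $W^{n,1}$ be the space of functions on $[-1,1]$ with $n$ integrable derivatives, and put
\[
\|f\|_n:=\sum_{j=1}^n\frac1{j!}\int_{-1}^1|f^{(j)}(x)|\,dx .
\]

\begin{theorem}[Expansion to all orders]\label{thm:main}
There is a universal constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item For probability measures $\mu$ on $[-1,1]$ and $\nu$ on $[0,1]$, and for $k\geq1$, the functional $\Lambda_k(\mu,\nu)$ extends to $W^{2k-1,1}$, and $|\Lambda_k(\mu,\nu)(f)|\le C^kk!\,\|f\|_{2k-1}$.
\item For all $d,m\geq1$, $p\in\cP_d([-1,1])$, $q\in\cP_d([0,1])$ and $f\in W^{2m+1,1}$,
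\begin{equation}\label{eq:main}
\left|\int f\,d\mu_{p\boxtimes_d q}-\sum_{k=0}^m\frac{\Lambda_k(\mu_p,\mu_q)(f)}{d^k}\right|\le\frac{C^m\,m!}{d^{m+1}}\,\|f\|_{2m+1}.
\end{equation}
\end{enumerate}
\end{theorem}

Any other bound on the roots reduces to this one by a dilation. Nothing else is assumed, so atoms, gaps and edges of any kind are allowed. For $f(x)=x^n$ the error is $O_m(n^{2m}d^{-m-1})$ for every $n$, including $n>d$. If $f$ is analytic near $[-1,1]$, taking $m$ proportional to $d$ makes the error exponentially small. The choice $q(x)=x^j(x-1)^{d-j}$ corresponds to differentiating $p$ a total of $j$ times \cite[Section 3.3]{AGP}, so the theorem also covers repeated differentiation, uniformly in $j$.

The number of derivatives in \eqref{eq:main} is the smallest possible, even for H\"older norms and even if other coefficients are allowed.

\begin{theorem}[Optimal regularity]\label{thm:sharp}
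Let $m\geq1$ and $0\le s<2m+1$. For no choice of functionals $\Lambda_0(\mu,\nu),\dots,\Lambda_m(\mu,\nu)$ is the left-hand side of \eqref{eq:main} bounded by a constant times $d^{-m-1}\|f\|_{C^s[-1,1]}$ for all $d,p,q$ and all smooth $f$.
\end{theorem}

\noindent\textbf{Local expansion.} Near a point where the roots are dense, the relevant small parameter is the inverse of the number of nearby roots. For $z=x+i\eta$ with $\eta>0$, let $G$ be the Cauchy transform of $\mu_p\boxtimes\mu_q$ and set
\[
N(z):=d\eta\,\big(\eta+|\Im (zG(z))|\big).
\]
The logarithm of a monic real-rooted polynomial at $z$ means the sum of the principal logarithms of its linear factors.

\begin{theorem}[Local expansion]\label{thm:local}
There is a universal constant $C$ such that the following holds. Let $p,q$ be as in Theorem \ref{thm:main}, let $0<\eta\le2$, and suppose that $N(z)\geq C\log\big(2+\frac1{d\eta^2}\big)$. Then, for all $m\geq1$,
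\[
\left|\log[p\boxtimes_d q](z)-\sum_{k=0}^md^{1-k}\,\Lambda_k(\mu_p,\mu_q)\big(\log(z-\cdot)\big)\right|\le\frac{C^m\,m!}{N(z)^m}.
\]
\end{theorem}

The hypothesis holds for every $x$ once $\eta$ exceeds a constant times $d^{-1/2}$. Where $|\Im(zG(z))|$ is bounded below, it holds down to $\eta$ of order $\log d/d$.

\begin{theorem}[Additive convolution]\label{thm:add}
Theorems \ref{thm:main} and \ref{thm:local} hold with $\boxplus_d$ and $\boxplus$ in place of $\boxtimes_d$ and $\boxtimes$, for polynomials and measures on $[-\frac12,\frac12]$. In this case $\Lambda_k$ is defined by the additive analogue of \eqref{eq:moments}, and $N(z)=d\eta(\eta+|\Im G(z)|)$.
\end{theorem}

Our estimates start with the first correction, that is, with $m=1$. We do not claim that the factor $m!$, or the logarithm in Theorem \ref{thm:local}, is optimal.
\bigskip

\noindent\textbf{Earlier work and method.} The support assumptions in the limit theorem of \cite{AGP} were relaxed in \cite{AFPU,Fuj}, without rates. The term of order $1/d$ was studied through moments and formal power series in \cite[Theorems 1.3 and 1.6]{AGP}, then for general convolutions by Arizmendi, Perales and V\'azquez-Becerra \cite{APV}, and most recently by Arizmendi, Lionni and Sigarreta \cite{ALS}. The formula in \cite{ALS} contains a logarithm of the same shape as our \eqref{eq:Psi0}. Arizmendi and Fujie \cite{AF} used a Laplace integral to compare the finite and free $R$-transforms, at real points, with error $O(1/d)$. For random matrices, expansions for smooth test functions were developed in \cite{HT,Par,CGTV}, and they are the model for Theorem \ref{thm:main}.

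We use subordination functions, constructed as fixed points as in \cite{BB} (see also \cite{AHK}), to reduce $[p\boxtimes_dq](z)$ to the permanent of a matrix with constant row and column sums. The leading behavior of such permanents under a fixed spectral gap is due to McCullagh \cite{McC}, and related bounds for centered vectors appear in \cite{Roos,HN}. In our setting the gap can close as $z$ approaches the real line. We expand the permanent by integration by parts, with analytic estimates in the style of \cite{Sj}, and we control the degenerating critical point with the Schwarz lemma. Reaching exactly $2m+1$ derivatives takes a further argument, based on the monotonicity of Pick functions along vertical lines.
\medskip

Section \ref{sec:prelim} collects background and defines the $\Lambda_k$. Section \ref{sec:perm} contains the expansion of the permanent. In Section \ref{sec:conv} we apply it to prove Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:add}. Section \ref{sec:sharp} gives the example behind Theorem \ref{thm:sharp}.

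\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ and $c$ are positive universal constants that may change from line to line. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide only universal constants, except in Section \ref{sec:sharp}. We write $z=x+i\eta$ for a point of the upper half-plane $\C^+$.
\bigskip

\noindent\textbf{Polynomials.} A list $a=(a_1,\dots,a_d)$ is regarded as a random variable under the uniform measure, with mean $\E a$ and elementary symmetric polynomials $e_k(a)$. Expanding the product gives
\begin{equation}\label{eq:perm}
\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d(z-a_ib_{\sigma(i)})=\sum_{k=0}^d(-1)^kz^{d-k}\,\frac{e_k(a)e_k(b)}{\binom dk}.
\end{equation}
By Szeg\H{o}'s theorem, if $p\in\cP_d([-1,1])$ and $q\in\cP_d([0,1])$, then $p\boxtimes_dq\in\cP_d([-1,1])$.

The \emph{center of mass} $\cC_a(\xi)$ of $a$ with respect to a pole $\xi$ is defined by
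\[
\frac1{\xi-\cC_a(\xi)}=\E\frac1{\xi-a},\qquad \cC_a(\infty)=\E a .
\]
We need two classical facts, which can be found, with Szeg\H{o}'s theorem, in \cite[Chapter 3]{RS}. Let $K$ be an open or closed disk or half-plane containing all the $a_i$. \emph{Laguerre's theorem} says that $\cC_a(\xi)\in K$ whenever $\xi\notin K$. The \emph{Grace--Walsh--Szeg\H{o} theorem} says that a symmetric multiaffine polynomial takes at $a$ the same value as at $(\xi,\dots,\xi)$ for some $\xi\in K$.
\bigskip

\noindent\textbf{Pick functions.} A \emph{Pick function} is a holomorphic function $u$ on $\C^+$ with $\Im u\geq0$. By the Nevanlinna representation,
\begin{equation}\label{eq:pick}
\eta\mapsto \eta^{-1}\Im u(x+i\eta)\quad\text{is non-increasing.}
\end{equation}
We will need a spherical version of this. Write
\[
\langle u\rangle:=\sqrt{1+|u|^2},\qquad [u,v]:=\frac{|u-v|}{\langle u\rangle\langle v\rangle},\qquad h_u:=\frac{|\Im u|}{\eta\langle u\rangle^2}.
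\]
The chordal metric $[\cdot,\cdot]$ is the Euclidean distance between the points $(\Re u,\Im u,|u|^2)/\langle u\rangle^2$, and it is at most $1$.

\begin{lemma}\label{lem:pick}
Let $u$ and $-v$ be Pick functions, with $\Im u>0$. Then $h_u$, $h_v$ and
\begin{equation}\label{eq:spherical}
\frac{h_u+h_v}{[u,v]^2}=\frac1\eta\Im\frac{1+uv}{v-u}
\end{equation}
are non-increasing in $\eta$.
\end{lemma}

\begin{proof}
We have $1/h_u=\eta/\Im u+\eta/\Im(-1/u)$, so \eqref{eq:pick} applies. The same argument works for $-v$, unless $v$ is a real constant, in which case $h_v=0$. The identity \eqref{eq:spherical} is a direct computation, and it shows that $(1+uv)/(v-u)$ is a Pick function.
\end{proof}

\subsection{The genus expansion in terms of moments}

The formula of \cite{AGP} uses the finite free cumulants of $p$, which themselves depend on $d$. Replacing them by moments adds simple branch points, which are monotone in the sense of \cite{GGN}. For $\sigma\in S_n$, let $\#\sigma$ be its number of cycles, and let $m_\sigma(\mu)$ be the product of the moments of $\mu$ whose orders are the cycle lengths. Transpositions $t_1,\dots,t_\ell$ are \emph{monotone} if $t_r=(i_r\,j_r)$ with $i_r<j_r$ and $j_1\le\dots\le j_\ell$.

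\begin{definition}\label{def:Lambda}
Set $\Lambda_0(\mu,\nu)(1)=1$ and $\Lambda_k(\mu,\nu)(1)=0$ for $k\geq1$. For $n\geq1$, set
\[
\Lambda_k(\mu,\nu)(x^n):=\frac{(-1)^k}{(n-1)!}\sum(-1)^\ell\,m_\sigma(\mu)\,m_\tau(\nu).
\]
The sum is over all $\ell\geq0$ and all tuples $(\sigma,\tau,t_1,\dots,t_\ell)$ in $S_n$ that generate a transitive group, have monotone $t_1,\dots,t_\ell$, and satisfy $\#\sigma+\#\tau-\ell=n+1-k$.
\end{definition}

Such a tuple defines a branched cover of the sphere. If $g$ is its genus and $\gamma=\sigma\tau t_1\cdots t_\ell$, the Riemann--Hurwitz formula gives $k=2g+\#\gamma-1$. This is the grading of \cite[Section 4]{AGP}.

\begin{proof}[Proof of \eqref{eq:moments}]
Newton's identities give $n!\,e_n(a)=(-1)^n\sum_{\sigma\in S_n}(-d)^{\#\sigma}m_\sigma(\mu_p)$. For $n\le d$, the product $\prod_{j=2}^n(1-\frac{j-1}d)^{-1}$ is the sum of $d^{-\ell}$ over all monotone sequences in $S_n$. So by \eqref{eq:perm}, the coefficient of $(-dz)^{-n}/n!$ in $z^{-d}[p\boxtimes_dq](z)$ is
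\[
\sum d^{-\ell}(-d)^{\#\sigma+\#\tau}m_\sigma(\mu_p)m_\tau(\mu_q),
\]
summed over all tuples with monotone $t_r$, transitive or not. Monotone sequences on disjoint sets merge in exactly one way. By the exponential formula, taking the logarithm therefore restricts the sum to transitive tuples. The coefficient of $z^{-n}$ in this logarithm is $-\frac dn\int x^n\,d\mu_{p\boxtimes_dq}$, and collecting powers of $d$ gives \eqref{eq:moments}.
\end{proof}

We will often replace $(p,q)$ by $(p^j,q^j)$, which multiplies the degree by $j$ and leaves $\mu_p$ and $\mu_q$ unchanged. By \cite[Theorem 1.4]{AGP}, the root distribution of $p^j\boxtimes_{jd}q^j$ tends weakly to $\mu_p\boxtimes\mu_q$ as $j\to\infty$. In particular $\Lambda_0(\mu_p,\mu_q)=\mu_p\boxtimes\mu_q$.

\section{Expansion of a centered permanent}\label{sec:perm}

\begin{definition}[Admissible pairs]
Let $R\geq1$. A pair of lists $\alpha,\beta\in\C^d$ is \emph{$R$-admissible} if:
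\begin{enumerate}[(i)]
\item $\E\alpha=\E\beta=0$, $\E|\alpha|^2\le1$, $\E|\beta|^2\le1$, and $\delta:=1-\E|\alpha|^2\,\E|\beta|^2>0$.
\item All $|\alpha_i|\le R$, and some closed disk $D\subset\{|s|\le R\}$ contains all the $\beta_j$ and satisfies $1\notin\alpha_iD$ for every $i$.
\end{enumerate}
\end{definition}

For such a pair we define
\[
Z(\lambda):=\sum_{k=0}^d(-\lambda)^k\frac{e_k(\alpha)e_k(\beta)}{\binom dk},\qquad M:=\frac{R^2}\delta,\qquad w:=\frac{1+\E|\alpha|^3+\E|\beta|^3}R .
\]
Since $0=\E\beta\in D$, we have $\lambda D\subset D$ for $\lambda\in[0,1]$. By the Grace--Walsh--Szeg\H{o} theorem, $Z(\lambda)=\prod_i(1-\lambda\alpha_i\xi)$ for some $\xi\in D$. Thus $Z$ does not vanish on $[0,1]$, and we take the branch of $\log Z$ that is $0$ at $\lambda=0$.

\begin{proposition}\label{prop:perm}
There are numbers $\Psi_k=\int_0^1\Phi_k\,d\lambda$, for $k\geq0$, with the following properties.
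\begin{enumerate}[(a)]
\item Each $\Phi_k$ is a universal polynomial in $\lambda$, the moments $\E\alpha^j$ and $\E\beta^j$, and $(1-\lambda^2\E\alpha^2\E\beta^2)^{-1}$. It is unchanged by $(\alpha,\beta)\mapsto(\kappa\alpha,\beta/\kappa)$ for $\kappa\neq0$, and
\begin{equation}\label{eq:Psi0}
\Psi_0=-\tfrac12\log\big(1-\E\alpha^2\,\E\beta^2\big).
\end{equation}
\item For $k\geq1$ we have $|\Psi_k|\le C^kk!\,M^k\min(1,w/\delta)$.
\item We always have $|Z(1)|\le8/\delta$. If $d/M\geq C\log(2/\delta)$, then for all $m\geq1$
\[
\Big|\log Z(1)-\sum_{k<m}d^{-k}\Psi_k\Big|\le C^mm!\,(M/d)^m .
\]
\end{enumerate}
\end{proposition}

\subsection{An integral and its critical point}

Consider the functions
\begin{align*}
S(s,t)&:=\E\log(1-\lambda\alpha s)+\E\log(1-\beta t)-\log(1-st),\\
W(s,t)&:=\frac{\prod_i(1-\lambda\alpha_is)\prod_j(1-\beta_jt)}{(1-st)^{d+2}},
\end{align*}
so that $W=e^{dS}(1-st)^{-2}$ near the origin. Polar coordinates and the beta integral give
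\begin{equation}\label{eq:integral}
Z(\lambda)=\frac{d+1}\pi\int_\C W(s,-\bar s)\,d^2s .
\end{equation}
Because $\alpha$ is centered, the AM--GM inequality gives $\prod_i|1-\lambda\alpha_is|^2\le(1+|\lambda s|^2\E|\alpha|^2)^d$, and similarly for $\beta$. Also $\E|\alpha|^2+\E|\beta|^2\le2-\delta$. Hence, for all complex $\lambda$ with $|\lambda|\le1+\delta/6$,
\begin{equation}\label{eq:decay}
|W(s,-\bar s)|\le\frac{e^{-d\delta y/4}}{(1+|s|^2)^2},\qquad y:=\frac{|s|^2}{1+|s|^2}.
\end{equation}
The variable $y$ is uniform on $[0,1]$ under $\pi^{-1}(1+|s|^2)^{-2}d^2s$. So
\begin{equation}\label{eq:total}
\frac{d+1}\pi\int_\C|W(s,-\bar s)|\,d^2s\le\frac8\delta .
\end{equation}

From now on let $\lambda\in[0,1]$, and put $\delta_\lambda:=1-\lambda^2(1-\delta)\geq\max(\delta,1-\lambda)$. Define $\varphi(s):=\cC_{\lambda\alpha}(1/s)$ and $\psi(t):=\cC_\beta(1/t)$. Then
\begin{equation}\label{eq:phi}
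\frac{\varphi(s)}{1-s\varphi(s)}=\E\frac{\lambda\alpha}{1-\lambda\alpha s}=s\,\E\frac{\lambda^2\alpha^2}{1-\lambda\alpha s},
\end{equation}
and similarly for $\psi$. It follows that
\begin{equation}\label{eq:grad}
\partial_sS=\frac{t-\varphi(s)}{(1-s\varphi(s))(1-st)},\qquad\partial_tS=\frac{s-\psi(t)}{(1-t\psi(t))(1-st)}.
\end{equation}
Let $\varphi_0(s)=\lambda^2(\E\alpha^2)s$ and $\psi_0(t)=(\E\beta^2)t$ be the linear parts of $\varphi$ and $\psi$. By \eqref{eq:phi}, for $|s|\le1/(4R)$,
\begin{equation}\label{eq:linear}
|\varphi(s)|,\,|\psi(s)|\le2|s|,\qquad|\varphi(s)-\varphi_0(s)|+|\psi(s)-\psi_0(s)|\le Cw|s| .
\end{equation}

The critical point of $S$ at the origin may be close to degenerate. The next lemma shows that the degeneracy is no worse on a disk whose size does not depend on $\delta$.

\begin{lemma}\label{lem:schwarz}
If $|t|\le1/(8R)$, then $|t-\varphi(\psi(t))|\geq\delta_\lambda|t|/6$.
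\end{lemma}

\begin{proof}
The set $\Omega:=\{t\in\C:1\notin tD\}$ is an open disk or half-plane. It contains $\{|t|<1/R\}$ and all the $\lambda\alpha_i$. Laguerre's theorem gives $\psi(\Omega)\subset D$ and $\varphi(D)\subset\Omega$. So $g:=\varphi\circ\psi$ maps $\Omega$ to itself, with $g(0)=0$ and $|g'(0)|\le1-\delta_\lambda$.

Let $\theta(t)=\kappa t/(1-\kappa't)$ map $\Omega$ onto the unit disk. Then $|\kappa'|\le R$, and $|\theta(t)|\le R|t|$ by the Schwarz lemma. The Schwarz lemma also shows that $1-\theta(g(t))/\theta(t)$ has non-negative real part on $\Omega$. At $t=0$ this real part is at least $\delta_\lambda$. By Harnack's inequality it is at least $\delta_\lambda/3$ when $|\theta(t)|\le1/2$. Finally,
\[
1-\frac{\theta(g(t))}{\theta(t)}=\frac{t-g(t)}{t\,(1-\kappa'g(t))},
\]
and $|\kappa'g(t)|\le4R|t|\le1/2$ by \eqref{eq:linear}.
\end{proof}

\subsection{Integration by parts}

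Fix $r_0=1/100$. For $r_0\le r\le2r_0$, let $\|\cdot\|_{(r)}$ be the supremum norm on the bidisk $\{|s|\le4r/R,\ |t|\le r/R\}$. Given a holomorphic function $A$ on this bidisk, set
\[
A_1:=\frac{A(s,t)-A(\psi(t),t)}{s-\psi(t)},\qquad A_2:=\frac{A(\psi(t),t)-A(0,0)}{t-\varphi(\psi(t))},
\]
and
\[
B_1:=(1-s\varphi(s))(1-st)A_2,\qquad B_2:=(1-t\psi(t))(1-st)\Big(A_1+A_2\,\frac{\varphi(s)-\varphi(\psi(t))}{s-\psi(t)}\Big).
\]
These functions are holomorphic by Lemma \ref{lem:schwarz}. By \eqref{eq:grad}, $A-A(0,0)=B_1\partial_sS+B_2\partial_tS$. Therefore
\begin{equation}\label{eq:parts}
AW=A(0,0)\,W+\frac1d(LA)\,W+\frac1d\big(\partial_s(B_1W)+\partial_t(B_2W)\big),
\end{equation}
where
\[
LA:=-\partial_sB_1-\partial_tB_2-\frac{2(tB_1+sB_2)}{1-st}.
\]
Let $L_0$ be the operator obtained by replacing $\varphi,\psi$ by $\varphi_0,\psi_0$, omitting the factors $1-s\varphi$, $1-t\psi$ and $1-st$ from $B_1,B_2$, and dropping the last term of $L$. It kills constants and lowers the degree of a homogeneous polynomial by two.

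\begin{lemma}\label{lem:L}
For $r_0\le r'<r\le2r_0$ we have $\|B_1\|_{(r)}+\|B_2\|_{(r)}\lesssim R\delta_\lambda^{-1}\|A\|_{(r)}$, and
\[
\|LA\|_{(r')}+\|L_0A\|_{(r')}\lesssim\frac{R^2\|A\|_{(r)}}{\delta_\lambda(r-r')},\qquad
\|(L-L_0)A\|_{(r')}\lesssim\frac w\delta\cdot\frac{R^2\|A\|_{(r)}}{\delta_\lambda(r-r')}.
\]
\end{lemma}

\begin{proof}
By the maximum principle, it is enough to bound $A_1$ and $A_2$ where $|s|=4r/R$ and $|t|=r/R$. There $|s-\psi(t)|\geq2r/R$ and $|t-\varphi(\psi(t))|\geq\delta_\lambda r/(6R)$. The divided difference of $\varphi$ is bounded, by \eqref{eq:linear} and Cauchy's estimate. This gives the bound for $B_1$ and $B_2$, and Cauchy's estimate then gives the bound for $L$. The same argument applies to $L_0$.

Now replace $\varphi,\psi$ by $\varphi_0,\psi_0$ and use \eqref{eq:linear}. The value $A(\psi(t),t)$ changes by $O(w\|A\|_{(r)})$, both denominators change by $O(w/R)$, and the divided difference changes by $O(w)$. The omitted factors are $1+O(R^{-2})$, and $R^{-2}\le w$. So $B_1$ and $B_2$ change by $O(Rw\delta_\lambda^{-2}\|A\|_{(r)})$. The last term of $L$ is $O(\delta_\lambda^{-1}\|A\|_{(r)})$. One more application of Cauchy's estimate finishes the proof.
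\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perm}]
Take
\[
A:=\partial_\lambda S=-\lambda s^2\,\E\frac{\alpha^2}{1-\lambda\alpha s},\qquad A^0:=-\lambda s^2\,\E\alpha^2,\qquad\Phi_k:=(L^{k+1}A)(0,0).
\]

\emph{Part (a).} On Taylor series, $L$ only requires inverting $1-\lambda^2\E\alpha^2\E\beta^2$. Rescaling $(\alpha,\beta)$ amounts to the substitution $(s,t)\mapsto(\kappa s,t/\kappa)$, which commutes with the construction. A direct computation gives
\[
\Phi_0=L_0A^0=\frac{\lambda\,\E\alpha^2\E\beta^2}{1-\lambda^2\E\alpha^2\E\beta^2},
\]
and this integrates to \eqref{eq:Psi0}.

\emph{Part (b).} We have $\|A\|_{(2r_0)}+\|A^0\|_{(2r_0)}\lesssim R^{-2}$ and $\|A-A^0\|_{(2r_0)}\lesssim wR^{-2}$. Applying Lemma \ref{lem:L} in $k+1$ equal steps from $2r_0$ to $r_0$ gives
\begin{equation}\label{eq:iterate}
\|L^{k+1}A\|_{(r_0)}\le C^{k+1}k!\,R^{2k}\delta_\lambda^{-k-1}.
\end{equation}
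For $k\geq1$, since $L_0^2A^0=0$, we can write
\[
L^{k+1}A=L^{k+1}(A-A^0)+L^k(L-L_0)A^0+L^{k-1}(L-L_0)L_0A^0 .
\]
Hence \eqref{eq:iterate} also holds with an extra factor $w/\delta$. Now use $\int_0^1\delta_\lambda^{-k-1}d\lambda\le2\delta^{-k}$.

\emph{Part (c).} The first claim is \eqref{eq:total}. For the second, put $N:=d/M$. Let $\langle B\rangle_W$ denote the right-hand side of \eqref{eq:integral} with $BW$ in place of $W$ and with the domain restricted to $|s|\le r_0/R$. By \eqref{eq:decay}, the remaining part of \eqref{eq:integral} is $O(\delta^{-1}e^{-cN})$ for $|\lambda|\le1+\delta/6$. Cauchy's estimate in $\lambda$ then gives
\[
Z=\langle1\rangle_W+O(\delta^{-1}e^{-cN}),\qquad Z'=d\,\langle A\rangle_W+O(\delta^{-2}e^{-cN}).
\]
On the plane $t=-\bar s$, the derivatives $\partial_s$ and $\partial_t$ act as $\partial/\partial s$ and $-\partial/\partial\bar s$. So \eqref{eq:parts}, Stokes' theorem, Lemma \ref{lem:L} and \eqref{eq:decay} give, for any holomorphic $B$,
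\[
\langle B\rangle_W=B(0,0)\langle1\rangle_W+d^{-1}\langle LB\rangle_W+O\big(\delta^{-1}e^{-cN}\|B\|_{(r_0)}\big).
\]

Let $K=\lfloor c_1N\rfloor$, with $c_1$ a small universal constant. We have $\|dA\|_{(r_0)}\lesssim N/\delta$. By \eqref{eq:iterate}, $\|d^{-k}L^{k+1}A\|_{(r_0)}\lesssim2^{-k}/\delta$ for $k\le K$. Apply the last display $K+1$ times, starting from $B=dA$, and bound the final term using \eqref{eq:total}. Since $A(0,0)=0$, we obtain
\[
Z'-\Sigma'Z=O(\delta^{-2}e^{-cN}),\qquad\text{where }\ \Sigma(\lambda):=\sum_{k<K}d^{-k}\int_0^\lambda\Phi_k .
\]
The term $k=0$ of $\Sigma$ has real part at least $-\frac12\log2$, and the other terms add up to $O(1)$. Integrating $(Ze^{-\Sigma})'$ gives $Ze^{-\Sigma}=1+O(\delta^{-2}e^{-cN})$ on $[0,1]$. Under the hypothesis on $N$, and with a smaller $c$, it follows that
\[
|\log Z(1)-\Sigma(1)|\le e^{-cN}\le m!\,(cN)^{-m}.
\]
It remains to add or remove the terms with $k$ between $m$ and $K$. If $m\le K$, their bounds $C^kk!N^{-k}$ decrease geometrically from $k=m$. If $m>K$, then $N<c_1^{-1}(k+1)$ for every $k\geq K$, so each bound is at most $C^mm!N^{-m}$.
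\end{proof}

\section{Finite free multiplicative convolution}\label{sec:conv}

Let $p\in\cP_d([-1,1])$ and $q\in\cP_d((0,1])$ have lists of roots $a$ and $b$, and put $P:=p\boxtimes_dq$. Roots of $q$ at zero will be recovered by continuity.

\subsection{Reduction to a centered permanent}

For $z\in\C^+$ let $\zeta:=z/b$, so that $\Im\zeta\geq\eta$. By Laguerre's theorem, $u\mapsto\cC_\zeta(\cC_a(u))$ maps $\C^+$ into any closed disk of $\C^+$ that contains the $\zeta_j$. It therefore has a unique fixed point $u=u(z)$, which is attracting and so depends holomorphically on $z$. With $v:=\cC_a(u)$ and $F:=u-v$,
\begin{equation}\label{eq:sub}
\E\frac1{u-a}=\frac1F=\E\frac1{\zeta-v}.
\end{equation}
Laguerre's theorem also gives $\Im u\geq\eta$, $\Im v\le0$ and $\min(|u|,|v|)\le1$. Set
\[
y_u:=\Im u,\qquad y_v:=\eta-\Im v,\qquad T:=\frac1\eta\Im\frac{-1}F .
\]
By \eqref{eq:pick}, $T$ is non-increasing in $\eta$. By \eqref{eq:sub},
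\begin{equation}\label{eq:T}
T=\frac{y_u}\eta\,\E\frac1{|u-a|^2}=\E\frac{\Im(\zeta-v)}{\eta|\zeta-v|^2}\le\frac1{\eta^2}.
\end{equation}
Now define
\[
\alpha^\circ:=\frac{a-v}{a-u}=1-\frac F{u-a},\qquad\beta^\circ:=\frac{\zeta-u}{\zeta-v}=1-\frac F{\zeta-v}.
\]
These lists are centered, and for all $i,j$ they satisfy
\begin{equation}\label{eq:factor}
z-a_ib_j=\frac{(u-a_i)(z-vb_j)}F\,(1-\alpha^\circ_i\beta^\circ_j).
\end{equation}

\begin{lemma}\label{lem:admissible}
Let $0<\eta\le2$, and define $\alpha$, $\beta$ and $R$ by
\begin{align*}
\alpha&=\sqrt{y_u/y_v}\,\alpha^\circ,&\beta&=\sqrt{y_v/y_u}\,\beta^\circ,&R&=|F|/\sqrt{y_uy_v}&&\text{if }T>1/100,\\
\alpha&=F\alpha^\circ/4,&\beta&=4\beta^\circ/F,&R&=4/\eta&&\text{if }T\le1/100.
\end{align*}
Then $(\alpha,\beta)$ is $R$-admissible, and
\[
M\lesssim\frac1{\eta^2(1+T)},\qquad\frac1\delta\lesssim1+T .
\]
The first choice is $R$-admissible for every $z\in\C^+$.
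\end{lemma}

\begin{proof}
From \eqref{eq:T} and $\Im F=y_u+y_v-\eta$ we get
\[
\E|\alpha^\circ|^2=\frac{\Im F}{y_u}-1=\frac{y_v-\eta}{y_u},\qquad\E|\beta^\circ|^2\le\frac{\Im F}{y_v}-1=\frac{y_u-\eta}{y_v}.
\]
Thus $\delta\geq\eta/\min(y_u,y_v)$. If $|u|\le1$, then $y_u\le4\eta T$. Otherwise $|v|\le1$, and $y_v-\eta=y_u\E|\alpha^\circ|^2\le4\eta T$. In both cases $1/\delta\le1+4T$.

Let $D^\circ$ be the image of $\{\Im\xi\geq\eta\}\cup\{\infty\}$ under $\xi\mapsto(\xi-u)/(\xi-v)$. It is a disk of diameter $|F|/y_v$ containing $0$ and the $\beta_j^\circ$. The point $1/\alpha_i^\circ$ is the image of the real number $a_i$, so $1\notin\alpha_i^\circ D^\circ$. Similarly, $0$ and the $\alpha_i^\circ$ lie in a disk of diameter $|F|/y_u$. Since $|F|\geq\max(y_u,y_v)$, the first choice is admissible. For it,
\[
M\le\frac{|F|^2}{\eta\max(y_u,y_v)}\le\frac{2|F|^2}{\eta\Im F}=\frac2{\eta^2T}.
\]

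If $T\le1/100$, then \eqref{eq:T} forces $|u|\geq9$, and so $|v|\le1$. For the second choice we then have $|\alpha_i|\le\frac{2(|u|+1)}{4(|u|-1)}<1$ and $\E|\beta|^2\le16\,\E|\zeta-v|^{-2}\le16T<\frac12$. The rescaled disk has diameter $4/y_v\le R$. So this pair is admissible, with $\delta\geq1/2$ and $M\le32/\eta^2$.
\end{proof}

Let $\Psi_k(z)$ be the numbers that Proposition \ref{prop:perm} attaches to this pair. By part (a) they can be computed from $(\alpha^\circ,\beta^\circ)$. Hence they are holomorphic on $\C^+$ and depend only on $\mu_p$ and $\mu_q$. By \eqref{eq:perm} and \eqref{eq:factor},
\begin{equation}\label{eq:logP}
\log P(z)=d\,\cU(z)+\log Z(1),\qquad\cU(z):=\E\log(u-a)+\E\log(z-vb)-\log F .
\end{equation}
To check the branches, note that both sides are continuous on $\C^+$. As $z\to i\infty$ we have $u\to\infty$, $|v|\le1$ and $\alpha_i^\circ\beta_j^\circ\to0$, so both sides equal $d\log z+o(1)$. For $m\geq1$ define
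\[
\cE_m:=\log P-d\,\cU-\sum_{k<m}d^{-k}\Psi_k,\qquad N_1:=d\eta^2(1+T).
\]

\begin{proposition}\label{prop:local}
Let $0<\eta\le2$. If $N_1\geq C\log(2+\frac1{d\eta^2})$, then
\begin{equation}\label{eq:Em}
|\cE_m(z)|\le C^mm!\,N_1^{-m}\qquad\text{for all }m\geq1 .
\end{equation}
In all cases $\Re\cE_1(z)\lesssim\log(2+\frac1{d\eta^2})$. Moreover, $\cU(z)=\int\log(z-t)\,d(\mu_p\boxtimes\mu_q)(t)$ and $N(z)\le N_1$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:admissible} gives $d/M\gtrsim N_1$ and $\log(2/\delta)\le C+\log N_1+\log\frac1{d\eta^2}$. So the hypothesis on $N_1$ implies that of Proposition \ref{prop:perm}(c), and \eqref{eq:Em} follows. In particular $|\cE_1|\lesssim1$ in this case. If the hypothesis fails, then
\[
\Re\cE_1\le\log(8/\delta)+\tfrac12\log2\lesssim\log\Big(2+\frac1{d\eta^2}\Big).
\]
Applying \eqref{eq:Em} to $(p^j,q^j)$ and letting $j\to\infty$ identifies $\cU$.

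By \eqref{eq:sub}, the expression for $\cU$ in \eqref{eq:logP} is stationary in $u$ and $v$. Therefore
\[
zG(z)=z\,\cU'(z)=\E\frac\zeta{\zeta-v}=\frac uF=1+\E\frac a{u-a}.
\]
Together with \eqref{eq:T}, this gives $|\Im(zG(z))|\le\eta T$.
\end{proof}

\subsection{Integrability along vertical lines}

Proposition \ref{prop:perm}(b) and Lemma \ref{lem:admissible} give, for $k\geq1$ and $0<\eta\le2$,
\begin{equation}\label{eq:Psibound}
|\Psi_k(z)|\le\frac{C^kk!}{\eta^{2k}}\cdot\frac{\min(1,w/\delta)}{1+T}.
\end{equation}
Bounding the last factor by $1$ would prove Theorem \ref{thm:main} with slightly more than $2m+1$ derivatives. To avoid this loss, we show that the factor is summable over the dyadic scales of $\eta$.

\begin{proposition}\label{prop:vertical}
For all $x\in\R$ and $k\geq1$, we have $\int_0^2|\Psi_k(x+i\eta)|\,\eta^{2k-1}d\eta\le C^kk!$.
\end{proposition}

\begin{proof}
Fix $x$. By \eqref{eq:Psibound} it is enough to prove that
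\begin{equation}\label{eq:goal}
\int_0^2\frac{\min(1,w/\delta)}{1+T}\,\frac{d\eta}\eta\lesssim1 .
\end{equation}
A subscript $\pm$ will mean that a quantity is evaluated at $x+i\eta_\pm$.
\medskip

\emph{Step 1: The range $T\le1/100$.} Here $\delta\geq1/2$ and $w\lesssim\eta(1+\E|\zeta-v|^{-3})$. Take any $\eta_-$ in this range and let $X:=\Im(-1/(\zeta_--v_-))/\eta_-$, so that $\E X=T_-\le1$. By \eqref{eq:pick}, $|\zeta-v|^{-2}\le\min(X,\eta^{-2})$ for $\eta\geq\eta_-$. Since $\int_0^\infty\min(X,\eta^{-2})^{3/2}d\eta=\frac32X$, this range contributes $O(1)$ to \eqref{eq:goal}. From now on, $T>1/100$.
\medskip

\emph{Step 2: Levels.} Put $\chi:=[u,v]$ and $\tilde h:=y_v/(\eta\langle v\rangle^2)=h_v+\langle v\rangle^{-2}$. By \eqref{eq:sub}, the average of $(1+ua)/(a-u)$ is $(1+uv)/(v-u)$. So \eqref{eq:spherical} and \eqref{eq:T} give
\begin{equation}\label{eq:chi}
\frac{h_u+h_v}{\chi^2}=\E\frac{h_u}{[u,a]^2}=\frac{y_u}\eta\,\E\frac{1+a^2}{|u-a|^2}\in[T,2T].
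\end{equation}
We claim that
\begin{equation}\label{eq:hbounds}
1\lesssim h_u\lesssim T,\qquad\tilde h\asymp1+h_v\lesssim T .
\end{equation}
The upper bounds follow from \eqref{eq:chi} and $\chi\le1$. If $|u|\le2$, then $h_u\geq1/5$. If $|u|>2$, then $[u,a]^2\geq1/10$, so $h_u\geq T/10$. If $|v|\le2$, then $\langle v\rangle^{-2}\geq1/5$. If $|v|>2$, then $|u|\le1$ and $|\Im v|=y_u\E|\alpha^\circ|^2\geq\eta(|v|-1)^2/4$, so $h_v\geq1/20$. This proves the claim.

Call a \emph{level} a maximal interval of heights on which the integer parts of $\log_2T$, $\log_2h_u$ and $\log_2(1+h_v)$ are constant. All three are monotone in $\eta$, by \eqref{eq:pick} and Lemma \ref{lem:pick}. So \eqref{eq:hbounds} shows that, for $j\geq1$, only $O(j)$ levels have $T\le2^j$. It therefore suffices to prove, for each compact interval $I$ inside a level, that
\begin{equation}\label{eq:level}
\int_I\min(1,w/\delta)\,\frac{d\eta}\eta\lesssim\sqrt\Theta,\qquad\text{where }\Theta:=2+\min_IT .
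\end{equation}
On $I$ we have $T\asymp\Theta$. The quantities $h_u$, $\tilde h$, $\chi$ and $\eta R=\chi(h_u\tilde h)^{-1/2}$ each vary on $I$ by at most a universal factor.
\medskip

\emph{Step 3: A pointwise comparison.} We have
\[
|\alpha|^2=\frac{h_u}{\tilde h}\frac{[a,v]^2}{[a,u]^2},\qquad|\beta|^2=\frac{\tilde h}{h_u}\frac{[\zeta,u]^2}{[\zeta,v]^2}.
\]
We also introduce
\[
\Gamma:=\frac{\Im\zeta}{y_u}\,|1-\beta^\circ|^2=\frac{\chi^2}{h_u}\frac{h_\zeta}{[\zeta,v]^2}.
\]
The triangle inequality for $[\cdot,\cdot]$ and \eqref{eq:hbounds} give
\[
\Theta+|\alpha|^2\asymp\Theta+\frac{\chi^2}{\tilde h}\cdot\frac{h_u}{[u,a]^2},\qquad
\Theta+|\beta|^2+\Gamma\asymp\Theta+\frac{\chi^2}{h_u}\cdot\frac{h_\zeta+\tilde h}{[\zeta,v]^2}.
\]
In the last expression $\tilde h$ may be replaced by $h_v$. Indeed, since $\Im\zeta\geq\eta$,
\[
\frac{\tilde h-h_v}{[\zeta,v]^2}=\frac{\langle\zeta\rangle^2}{|\zeta-v|^2}\le2+\frac{2\langle v\rangle^2}{|\zeta-v|^2}\le2+\frac{2h_\zeta}{[\zeta,v]^2}.
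\]
Now apply Lemma \ref{lem:pick} to the pairs $(u,a_i)$ and $(\zeta_j,v)$. For $\eta_-\le\eta$ in $I$ we obtain, entry by entry,
\begin{equation}\label{eq:pointwise}
|\alpha|\lesssim\sqrt\Theta+|\alpha_-|,\qquad|\beta|\lesssim\sqrt\Theta+|\beta_-|+\sqrt{\Gamma_-}.
\end{equation}

\emph{Step 4: Two heights.} Let $\eta_-\le\eta_+$ be in $I$, and put $U:=u_--\bar u_+$ and $V:=\bar v_+-v_-$. Subtract \eqref{eq:sub} at the lower height from its conjugate at the upper height, and multiply by $F_-\bar F_+$. This gives
\[
U+V=U\,\E\big[(1-\alpha_-^\circ)(1-\bar\alpha_+^\circ)\big]=\E\big[(\zeta_--\bar\zeta_++V)(1-\beta_-^\circ)(1-\bar\beta_+^\circ)\big].
\]
The lists are centered, so eliminating $V$ yields
\begin{equation}\label{eq:kernel}
1-\E[\alpha_-\bar\alpha_+]\,\E[\beta_-\bar\beta_+]=\frac1U\,\E\big[(\zeta_--\bar\zeta_+)(1-\beta_-^\circ)(1-\bar\beta_+^\circ)\big].
\end{equation}
For $\eta_-=\eta_+$ this says that $\delta=\E\Gamma$. In general, $\zeta_--\bar\zeta_+=i(\eta_-+\eta_+)/b$ and $[u_-,\bar u_+]\geq\eta_-h_{u_-}+\eta_+h_{u_+}$. By Cauchy--Schwarz, the modulus of \eqref{eq:kernel} is at most
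\[
\frac{(\eta_-+\eta_+)\sqrt{h_{u_-}h_{u_+}}}{[u_-,\bar u_+]}\sqrt{\delta_-\delta_+}\le2\sqrt{\delta_-\delta_+}\le\delta_-+\delta_+ .
\]
Both $\E[\alpha_-\bar\alpha_+]$ and $\E[\beta_-\bar\beta_+]$ have modulus at most $1$, so both have modulus at least $1-\delta_--\delta_+$. Hence $\E|\alpha_--\kappa\alpha_+|^2\le2(\delta_-+\delta_+)$ for some $\kappa$ with $|\kappa|=1$, and likewise for $\beta$. Since $|\alpha_+|,|\beta_+|\le R_+$, it follows that
\begin{equation}\label{eq:tails}
\E\big[|\alpha_-|^2\mathbf 1_{|\alpha_-|>2R_+}\big]+\E\big[|\beta_-|^2\mathbf 1_{|\beta_-|>2R_+}\big]\lesssim\delta_-+\delta_+ .
\end{equation}

\emph{Step 5: Conclusion.} For $\eta_-\le\eta\le\eta_+/\Theta^2$, use the variable $\rho:=R_+\eta_+/\eta$. It satisfies $\rho\asymp R$ and $\rho\geq\rho_0:=\Theta^2R_+$. We bound $|\alpha|$ and $|\beta|$ by \eqref{eq:pointwise} and also by $C\rho$. For $X\geq0$,
\[
\int_{\rho_0}^\infty\min(X,\rho)^3\,\frac{d\rho}{\rho^2}\le\min\Big(\frac{X^3}{\rho_0},\frac32X^2\Big).
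\]
Apply this with $X=\sqrt\Theta$, $\sqrt{\Gamma_-}$, $|\alpha_-|$ and $|\beta_-|$, and take averages. The first choice contributes at most $\Theta^{-1/2}$, and the second at most $\frac32\delta_-$. For the last two, the entries with $X\le2R_+$ contribute $O(\Theta^{-2})$, and the others are covered by \eqref{eq:tails}. Thus
\begin{equation}\label{eq:wsum}
\int_{\eta_-\le\eta\le\eta_+/\Theta^2}w\,\frac{d\eta}\eta\lesssim\Theta^{-1/2}+\delta_-+\delta_+ .
\end{equation}
The omitted range $[\eta_+/\Theta^2,\eta_+]$ contributes at most $2\log\Theta$ to \eqref{eq:level}.

Let $I_0:=\{\eta\in I:\delta\le\Theta^{-1/2}\}$. On $I\setminus I_0$ we have $1/\delta\le\sqrt\Theta$, and we use \eqref{eq:wsum} with $\eta_\pm$ the endpoints of $I$. This gives a contribution $O(\sqrt\Theta)$. On $I_0$ we have $1/\delta\lesssim\Theta$, and we use \eqref{eq:wsum} with $\eta_-=\min I_0$ and $\eta_+=\max I_0$. Its right-hand side is then $O(\Theta^{-1/2})$, so the contribution is again $O(\sqrt\Theta)$. This proves \eqref{eq:level}.
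\end{proof}

\subsection{From the logarithm to the root distribution}

For a holomorphic function $H$ on $\C^+$ and $n\geq1$, define
\[
\mathcal N_n(H):=\sup_{x\in\R}\Big(|H(x+i)|+\int_0^2|H(x+i\eta)|\,\eta^{n-1}d\eta\Big).
\]
By \eqref{eq:Psibound} and Proposition \ref{prop:vertical}, $\mathcal N_{2k}(\Psi_k)\le C^kk!$ for $k\geq1$.

\begin{lemma}\label{lem:remainder}
There is a universal $d_0$ such that $\mathcal N_{2m}(\cE_m)\le C^mm!\,d^{-m}$ for all $d\geq d_0$ and $m\geq1$.
\end{lemma}

\begin{proof}
Let $\eta_0:=C_0/\sqrt d$, with $C_0$ so large that \eqref{eq:Em} applies whenever $\eta_0\le\eta\le2$. Choose $d_0$ so that $\eta_0\le1$. Then \eqref{eq:Em} bounds $\cE_m(x+i)$.

For $\eta\geq\eta_0$, write $\cE_m=d^{-m}\Psi_m+\cE_{m+1}$. The first term is covered by Proposition \ref{prop:vertical}. The second contributes at most
\[
C^{m+1}(m+1)!\,d^{-m-1}\int_{\eta_0}^\infty\eta^{-3}d\eta\le C^mm!\,d^{-m}.
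\]

For $\eta<\eta_0$, apply the Borel--Carath\'eodory inequality to $\cE_1$ on the disk with center $x+i\eta_0$ and radius $\eta_0-\eta/2$. By Proposition \ref{prop:local}, $\cE_1$ is bounded at the center, and $\Re\cE_1\lesssim\log(2\eta_0/\eta)$ on the disk. Therefore
\[
|\cE_m(x+i\eta)|\le C\,\frac{\eta_0}\eta\log\frac{2\eta_0}\eta+\sum_{k=1}^{m-1}\frac{C^kk!}{(d\eta^2)^k}.
\]
The integral of this against $\eta^{2m-1}d\eta$ over $(0,\eta_0)$ is at most $C^mm!\,\eta_0^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For real $f\in C_c^\infty(\R)$, let $\|f\|_{n,\R}$ be defined like $\|f\|_n$, with integrals over $\R$. Set
\[
\cB H(f):=\lim_{\epsilon\downarrow0}\frac1\pi\int f'(x)\Im H(x+i\epsilon)\,dx .
\]
Taylor's formula in the vertical direction and integration by parts give, as in \cite[Theorem 3.1.11]{Hor},
\begin{align*}
\int f'(x)H(x+i\epsilon)\,dx={}&\sum_{j<n}\frac{i^j}{j!}\int f^{(j+1)}(x)H(x+i+i\epsilon)\,dx\\
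&+\frac{i^n}{(n-1)!}\int\!\!\int_0^1f^{(n+1)}(x)H(x+i\eta+i\epsilon)\,\eta^{n-1}d\eta\,dx .
\end{align*}
So the limit exists whenever $H$ grows at most like a power of $1/\eta$, which is true of all the functions considered here. Moreover,
\[
|\cB H(f)|\le(n+1)^2\,\mathcal N_n(H)\,\|f\|_{n+1,\R}.
\]

If $H(z)=\int\log(z-t)\,d\rho(t)$ for a compactly supported measure $\rho$, then $\cB H(f)=\int f\,d\rho$. Put $\tilde\Lambda_0:=\cB\cU=\mu_p\boxtimes\mu_q$ and $\tilde\Lambda_{k+1}:=\cB\Psi_k$. Then
\[
\int f\,d\mu_P-\sum_{k=0}^md^{-k}\tilde\Lambda_k(f)=\frac1d\,\cB\cE_m(f).
\]
For $d\geq d_0$, Lemma \ref{lem:remainder} now gives \eqref{eq:main} with $\tilde\Lambda_k$ and $\|\cdot\|_{2m+1,\R}$. Part (i) holds in the same form. For $k\geq2$ it follows from the bound on $\mathcal N_{2k-2}(\Psi_{k-1})$, and for $k=1$ from $|\Im\Psi_0|\le\pi/4$.

Apply this version of \eqref{eq:main} to $(p^j,q^j)$. It shows that the $\tilde\Lambda_k(f)$ are the coefficients in the asymptotic expansion, as $j\to\infty$, of the integral of $f$ against the root distribution of $p^j\boxtimes_{jd}q^j$. These distributions live on $[-1,1]$, so $\tilde\Lambda_k(f)$ depends only on the restriction of $f$ to $[-1,1]$. By \eqref{eq:moments}, it equals $\Lambda_k(\mu_p,\mu_q)(f)$ when this restriction is a polynomial.

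Next let $f$ be a real polynomial. Subtracting a constant, we may assume that $f(0)=0$. Its restriction to $[-1,1]$ has an extension $\tilde f\in C_c^\infty(\R)$ with $\|\tilde f\|_{n,\R}\le C^n\|f\|_n$. To build it, continue $f$ past $\pm1$ by its Taylor polynomials of degree $n-1$, whose coefficients have total size $O(n\|f\|_n)$. Multiply by a cutoff function whose $j$-th derivative is at most $(Cn)^j$ for $j\le n$. Finally, add the Taylor remainders, cut off to very short intervals. This restores smoothness at an arbitrarily small cost in the norm.

Thus (i) holds for polynomial $f$ and $(\mu,\nu)=(\mu_p,\mu_q)$, and so does (ii) when $d\geq d_0$. Both sides of these inequalities are continuous in the moments of the two measures. Hence (i) extends to all $\mu$ and $\nu$, and (ii) extends to all $q\in\cP_d([0,1])$. For $d<d_0$, part (ii) follows from (i) and the trivial bound $|\int f\,d\mu_P-\Lambda_0(f)|\le\|f\|_1$, after enlarging $C$. Since polynomials are dense in $W^{n,1}$, the proof is complete.
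\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose first that $q$ has positive roots. Theorem \ref{thm:main} and Proposition \ref{prop:local} give two asymptotic expansions of $\log[p^j\boxtimes_{jd}q^j](z)$ as $j\to\infty$. Comparing them, we find that
\[
\Psi_k(z)=\Lambda_{k+1}(\mu_p,\mu_q)\big(\log(z-\cdot)\big).
\]
The claim is now \eqref{eq:Em}, because $N(z)\le N_1$. By Theorem \ref{thm:main}(i) and polynomial approximation, $\Lambda_k(\mu,\nu)(f)$ is weakly continuous in $(\mu,\nu)$ for smooth $f$. So the general case follows by continuity in $q$, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
For $d\geq n$, the $n$-th moment of $p\boxplus_dq$ is a polynomial in the moments of $p$ and $q$ whose coefficients are rational in $d$. Its expansion at $d=\infty$ defines the $\Lambda_k$, and the leading term is $\mu_p\boxplus\mu_q$ by \cite{AP}.

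We repeat this section with $\zeta:=z-b$. In \eqref{eq:factor} and \eqref{eq:logP}, the expressions $z-ab$ and $z-vb$ become $\zeta-a$ and $\zeta-v$. In Step 4 of Proposition \ref{prop:vertical}, the factor $1/b$ becomes $1$. In Proposition \ref{prop:local} we get $G=1/F$, so that $|\Im G|=\eta T$. The rest of the argument uses only that $a$ takes values in $[-1,1]$, that each $\zeta_j$ is holomorphic with $\Im\zeta_j\geq\eta$, and that the convolution has its roots in $[-1,1]$.
\end{proof}

\section{Optimality}\label{sec:sharp}

The obstruction comes from clusters of roots of width $d^{-1/2}$, each of which is close to the root set of a Hermite polynomial. Almost $\sqrt d$ such clusters can coexist. Let
\[
\hat H_j(y):=\sum_{l\geq0}(-1)^l\,\frac{(2l-1)!!}{j^l}\binom j{2l}y^{j-2l}
\]
be the rescaled Hermite polynomial, whose roots lie in $(-2,2)$. The equation $\hat H_j''/j-y\hat H_j'+j\hat H_j=0$ shows that the moments $m_n(\hat H_j)$ of its root distribution satisfy
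\[
m_{n+2}=\sum_{i=0}^nm_im_{n-i}-\frac{n+1}j\,m_n .
\]
By induction, $m_{2n}(\hat H_j)$ is a polynomial in $1/j$ of degree $n$, with leading coefficient $(-1)^n(2n-1)!!$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In this proof, implicit constants may depend on $m$ and $s$. Let $d$ be even and large. Put $J:=\lfloor\sqrt d/\log^2d\rfloor$ and $a_i:=\frac12+\frac i{2J}$, and take
\[
p(x):=x^{d-J}\prod_{i=1}^J(x-a_i),\qquad q(x):=x^{d/2}(x-1)^{d/2}.
\]
For $1\le j\le m+2$, let $P_j:=p^j\boxtimes_{jd}q^j$. Write the roots of $q^j$ as $(1\pm1)/2$, and let $\xi$ be the list of the numbers $a_i/(x-a_i)$, each repeated $j$ times. Then \eqref{eq:perm} gives
\begin{equation}\label{eq:Pj}
2^{jd}P_j(x/2)=p(x)^j\sum_{2l\le jJ}\frac{(-1)^l(2l-1)!!}{(jd-1)(jd-3)\cdots(jd-2l+1)}\,e_{2l}(\xi).
\end{equation}

Substitute $x=a_i(1+y/\sqrt d)$, with $y\in\C$ and $|y|\le4$. Then $j$ entries of $\xi/\sqrt d$ equal $1/y$. The moduli of the other entries add up to at most some $\varepsilon=O(J\log J/\sqrt d)=o(1)$, so their $n$-th elementary symmetric polynomial is at most $\varepsilon^n/n!$. The denominator in \eqref{eq:Pj} is at least $(jd/2)^l$. By dominated convergence, $y^j$ times the sum in \eqref{eq:Pj} tends to $\hat H_j(y)$, uniformly in $i$ and $y$. The function $p(x)^j/y^j$ has no zeros for $|y|\le4$. By Hurwitz's theorem, the roots of $P_j$ with $|y|\le3$ converge, in the variable $y$ and uniformly in $i$, to the roots of $\hat H_j$.

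Choose $\theta\in C_c^\infty(-3,3)$ with $\theta(y)=y^{2m+2}$ on $[-2,2]$, and set
\[
f(x):=\sum_{i=1}^J\theta\big(\sqrt d\,(2x/a_i-1)\big).
\]
The supports of the summands are separated by much more than $d^{-1/2}$, so $\|f\|_{C^s}\lesssim d^{s/2}$. By the previous paragraph,
\[
\int f\,d\mu_{P_j}=\frac Jd\big(m_{2m+2}(\hat H_j)+o(1)\big).
\]
Choose $c_1,\dots,c_{m+2}$ so that $\sum_jc_jj^{-k}$ equals $0$ for $0\le k\le m$ and equals $1$ for $k=m+1$. Then
\[
\Big|\sum_jc_j\int f\,d\mu_{P_j}\Big|=\frac Jd\big((2m+1)!!+o(1)\big).
\]
All the pairs $(p^j,q^j)$ have the same root distributions. So this linear combination cancels the terms $(jd)^{-k}\Lambda_k(\mu_p,\mu_q)(f)$ for $k\le m$, whatever the functionals $\Lambda_k$ are. The bound in the statement would therefore give $J/d\lesssim d^{-m-1+s/2}$. As $d\to\infty$, this forces $s\geq2m+1$.
\end{proof}

\end{document}
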